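\documentclass[10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}[1]{\chi_{\{#1>0\}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Self-driven Bernoulli problems with arbitrary nonlinearity]{Exact linearization and optimal regularity for self-driven Bernoulli problems with an arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

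\begin{abstract}
We consider the two-phase functional
$$J[u]=\int_\Om|\na u|^2+\Phi_0\Big(\int_\Om Q\,\I{u}\Big)$$
of Dipierro, Karakhanyan and Valdinoci, who obtained $C^1$ free boundaries in the plane when $\Phi_0\in C^1$ and $\Phi_0'>0$. Here $\Phi_0$ is an arbitrary function.

We prove that every minimizer which is not harmonic is, up to its sign, an exact minimizer in small balls of the linear Alt--Caffarelli--Friedman functional, with a weight that has the same modulus of continuity as $Q$. If $Q$ or $\Phi_0'$ is Lipschitz, this weight is a constant multiple of $Q$. That conclusion can fail when both are only H\"older continuous.

If $Q$ is Dini continuous, the free boundary is $C^1$ outside a closed set of dimension at most $n-7$. For every continuous increasing $\Phi_0$, neither the Dini condition nor the bound $n-7$ can be improved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
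\tableofcontents

\section{Introduction}

In the variational Bernoulli problems of \cite{AC,ACF}, the Dirichlet energy competes with a term that is linear in the volume of the positive phase. Dipierro, Karakhanyan and Valdinoci \cite{DKV} replaced this term by a nonlinear function of the volume. The jump of $|\na u|^2$ across the free boundary then depends on the minimizer itself, and they called this condition \emph{self-driven}. They showed that the linear problem reappears in the blow-up limit, and they proved $C^1$ regularity of the free boundary in the plane. They also exhibited a singular minimizer for a nonmonotone nonlinearity, and asked about nonlinearities that are not differentiable or not continuous (see the footnote in \cite[Section 4]{DKV}).

In this paper we settle the interior regularity question for all nonlinearities. The only exceptional minimizers are harmonic functions. For every other minimizer the problem becomes linear at a positive scale, and not merely after a blow-up.

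\subsection{Problem set-up}
Let $n\ge2$, let $\Om\subset\R^n$ be open and bounded, and let $Q$ be measurable with $0<Q_1\le Q\le Q_2$. We set
$$\D(v):=\int_\Om|\na v|^2,\qquad \M(v):=\int_\Om Q\,\I v,\qquad J[v]:=\D(v)+\Phi_0(\M(v)),$$
where $\Phi_0:[0,+\infty)\to\R\cup\{+\infty\}$ is \emph{any} function. As explained in \cite{DKV}, this covers functions of the volumes of both phases. The constant $\lambda_2$ of \cite{DKV} is absorbed into $Q$. Since the value $+\infty$ is allowed, volume constraints are included too.

Given $\bar u\in W^{1,2}(\Om)$, let $\A:=\bar u+W^{1,2}_0(\Om)$. A \emph{minimizer} is a function $u\in\A$ with $J[u]=\inf_\A J<+\infty$. We write
$$m:=\M(u),\qquad \Gamma=\Gamma(u):=\Om\cap\p\{u>0\}.$$
Let $h$ be the harmonic function in $\A$. If $u\neq h$, then $\D(h)<\D(u)$ and so $\M(h)\ne m$. In this case we put
$$\sigma:=\operatorname{sign}\big(\M(h)-m\big)\in\{-1,1\}.$$
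Note that $\sigma=1$ whenever $\Phi_0$ is nondecreasing.

A \emph{weight} is a measurable function $q$ with $0<q_1\le q\le q_2<+\infty$. The corresponding linear functional in a ball $B$ is
$$J_q[v]=J_q[v;B]:=\int_B\big(|\na v|^2+q\,\I v\big).$$
A \emph{modulus} is a continuous, concave, increasing function $\omega$ on $[0,+\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<+\infty$. We write $f\in C^\omega$ if $|f(x)-f(y)|\le C\omega(|x-y|)$ for some $C$.

\subsection{Main results}
Our first result extends \cite[Theorem 1.7]{DKV} to all nonlinearities and all dimensions.

\begin{thm}\label{T:reg}
Let $\Phi_0$ be arbitrary and let $Q\in C^\omega(\Om)$, with $\omega$ Dini. Let $u$ be a minimizer which is not harmonic in $\Om$. Then there are a constant $\Lambda\ne0$ and a relatively closed set $\Sigma\subset\Gamma$ such that:
\begin{itemize}
\item[(i)] $\Gamma\setminus\Sigma$ is a $C^1$ hypersurface, along which the one-sided normal derivatives exist and
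$$(\p_\nu u^+)^2-(\p_\nu u^-)^2=\Lambda Q.$$
It is locally $C^{1,a}$ if $Q\in C^{0,a}$ with $a\in(0,1)$.
\item[(ii)] $\Sigma$ is empty if $n\le6$, locally finite if $n=7$, and of Hausdorff dimension at most $n-7$ if $n\ge8$.
\item[(iii)] As $s\to0$,
\begin{equation}\label{subgrad}
\Phi_0(m+s)\ge\Phi_0(m)+\Lambda s+o(s).
\end{equation}
In particular $\Lambda=\Phi_0'(m)$ if this derivative exists.
\end{itemize}
\end{thm}

Harmonic minimizers have to be excluded, as the example $x_1x_2$ in \cite[Section 4]{DKV} shows. If $\Phi_0'(m)$ exists and is nonzero, a harmonic minimizer has no free boundary (Lemma \ref{L:harm}), so there is no exception in that case.

Theorem \ref{T:reg} rests on the following statement, which replaces the linearization of blow-up limits in \cite[Theorem 1.5]{DKV} by a linearization at a fixed scale.

\begin{thm}\label{T:lin}
Let $\Phi_0$ be arbitrary, let $Q$ be measurable, and let $u$ be a minimizer which is not harmonic in $\Om$. Then $\Gamma(\sigma u)=\Gamma(u)$. For every open $D\Subset\Om$ there are $r_0>0$ and a weight $q$ such that $\sigma u$ minimizes $J_q$ in every ball $B_r(x_0)\subset D$ with $r\le r_0$. Moreover:
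\begin{itemize}
\item[(i)] If $Q\in C^\omega(\Om)$ for some modulus $\omega$, one can take $q\in C^\omega(D)$ with $q=|\Lambda|Q$ on $\Gamma$. The constant $\Lambda$ is independent of $D$, has sign $\sigma$ and satisfies \eqref{subgrad}.
\item[(ii)] If $Q$ is Lipschitz, or if $\Phi_0$ is $C^{1,1}$ near $m$ (and then $\Lambda:=\Phi_0'(m)$), one can take $q=|\Lambda|Q$. In this case every $v\in\sigma u+W^{1,2}_0(B_r(x_0))$ satisfies
\begin{equation}\label{gain}
J_q[v]-J_q[\sigma u]\ge c\,r^{-n}\,\big|\{v>0\}\triangle\{\sigma u>0\}\big|^2,
\end{equation}
with $c>0$ independent of $v$, $x_0$ and $r$, and $\sigma u$ is the only minimizer with its boundary values.
\end{itemize}
\end{thm}

In particular, the basic estimates of \cite[Theorems 1.3, 1.4 and 1.6]{DKV} need no structural assumption.

\begin{cor}\label{C:lip}
For arbitrary $\Phi_0$ and measurable $Q$, every minimizer $u$ is locally Lipschitz. If $u$ is not harmonic, then $(\sigma u)^+$ is nondegenerate and $\Gamma$ has locally finite $\HH^{n-1}$ measure, as in {\rm(F2)} and {\rm(F3)} below.
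\end{cor}

These results are optimal in the following sense.

\begin{thm}\label{T:sharp}
In {\rm(i)} and {\rm(ii)}, let $\Phi_0:[0,+\infty)\to[0,+\infty)$ be any continuous function which is not nonincreasing, and let $\Om=B_1$.
\begin{itemize}
\item[(i)] If $n\ge7$, there are a smooth $Q$ and a nonharmonic minimizer for which $\Sigma=B_1\cap(\{0\}\times\R^{n-7})$.
\item[(ii)] If $n=2$ and $\omega$ is any modulus which is not Dini, there are $Q\in C^\omega$ and a nonharmonic minimizer whose free boundary is not $C^1$.
\item[(iii)] For each $a\in(0,1)$ there are $\Phi_0\in C^{1,a}$ with $\Phi_0'>0$, a weight $Q\in C^{0,a}$ in a square, and a nonharmonic minimizer $u$ such that $u$ does not minimize $J_{\lambda Q}$, for any $\lambda\in\R$, in any ball centered on $\Gamma$.
\end{itemize}
\end{thm}

The statement of \cite[Theorem 1.7]{DKV} does not specify the regularity of $Q$. By Theorem \ref{T:sharp}(ii) some assumption is needed there, and continuity is not enough.

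Let us compare with earlier work. The number seven is not ours. It is the critical dimension of the linear one-phase problem, which was determined in the preprint \cite{O} after \cite{W,DJ,JS}; see also the survey \cite{FR}. We use \cite{O} only for Theorem \ref{T:reg}(ii), which holds with $5$ in place of $7$ (and $n\le4$ in place of $n\le6$) if one relies on \cite{JS} instead. When $\Phi_0\in C^1$, $\Phi_0'>0$ and $Q$ is H\"older continuous, the dimension bound can also be obtained by combining \cite{DKV} with \cite{DFS1,W,O}.

The closest results for nonsmooth $\Phi_0$ concern one-phase problems with a volume constraint; see \cite{AAC,Br}, \cite[Chapter 11]{V} and \cite{MTV,EHR}. There one has partial regularity, bounds on the singular set, and \emph{approximate} minimality of the Lagrangian at small scales. To our knowledge, the exact minimality in Theorem \ref{T:lin}(ii) is new even for one phase and $Q\equiv1$, and the Dini criterion is new even for linear $\Phi_0$. For the role of the Dini condition in the obstacle problem, see \cite{Bl}.

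From \cite{GMT,AAC} we take the idea of compensating a change of volume in a distant ball. The main new tool is Lemma \ref{L:amp}: multiplying a competitor by a positive function changes its energy but not its volume, and this improves minimality by a quadratic term. That term absorbs the nonlinearity in small balls. It also makes the error of freezing the weight linear in its oscillation, which is what the Dini condition requires.

\subsection{Organization of the paper}
Section \ref{S:basic} collects the linear theory and the first properties of minimizers. The examples of Theorem \ref{T:sharp} are built in Sections \ref{S:irr} and \ref{S:fail}. Theorem \ref{T:lin} and Corollary \ref{C:lip} are proved in Sections \ref{S:lip} and \ref{S:fbc}. Section \ref{S:flat} contains an improvement of flatness, from which Theorem \ref{T:reg} is deduced in Section \ref{S:reg}.

\section*{Notation}
\begin{itemize}
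\item $|E|$ is the Lebesgue measure of $E$, $v^\pm:=\max\{\pm v,0\}$, $x=(x',x_n)$ and $B_r^+:=B_r\cap\{x_n>0\}$.
\item A \emph{competitor} for $w$ in a ball $B$ is a function $v\in w+W^{1,2}_0(B)$, extended by $w$ outside $B$. We write $S(v):=\{v>0\}\triangle\{w>0\}$.
\item $2B$ is the concentric ball of twice the radius. A \emph{cutoff} for $B=B_r(x_0)$ is a function $\eta\in C^\infty_0(2B,[0,1])$ with $\eta=1$ in $B$ and $|\na\eta|\le2/r$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\section{Basic properties of minimizers}\label{S:basic}

\subsection{The linear problem}
We first recall two facts about subharmonic functions. If $f$ is continuous and subharmonic near $\overline{B_r}$ and $f(0)=0$, then $\fint_{\p B_r}f=c_n\int_0^rs^{1-n}\Delta f(B_s)\,ds$. Splitting the integral at a small multiple of $r$, we get
\begin{equation}\label{mass}
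\fint_{\p B_r}f\ge c_0r\ \text{ and }\ \Delta f(B_s)\le C_0s^{n-1}\text{ for }s\le r\quad\Longrightarrow\quad\Delta f(B_r)\ge c\,r^{n-1},
\end{equation}
with $c=c(n,c_0,C_0)$. Next, let $f_1,f_2\ge0$ be continuous and subharmonic in $B_R$, with $f_1f_2=0$ and $f_i(0)=0$. The monotonicity formula of \cite{ACF} (see also \cite[Section 2.2]{PSU}) gives, for $s\le R/2$,
$$\prod_{i=1}^2\frac1{s^2}\int_{B_s}\frac{|\na f_i|^2}{|x|^{n-2}}\le\frac C{R^4}\prod_{i=1}^2\sup_{B_R}f_i^2.$$
Since $\Delta f_i(B_s)\le Cs^{-1}\int_{B_{2s}}|\na f_i|$, H\"older's inequality yields
\begin{equation}\label{acf}
\Delta f_1(B_s)\,\Delta f_2(B_s)\le C\,s^{2n-2}R^{-2}\sup_{B_R}f_1\,\sup_{B_R}f_2\qquad\text{for }s\le R/4.
\end{equation}

A \emph{two-plane solution} is a function
$$P(x)=\alpha(x\cdot\nu-d)^+-\beta(x\cdot\nu-d)^-,\qquad|\nu|=1,\quad d\in\R,\quad\beta\ge0,\quad\alpha=\sqrt{1+\beta^2}.$$
The vector $\xi(P):=\alpha\nu$ determines $\alpha$, $\beta$ and $\nu$.

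Let $w$ minimize $J_q$ in a ball $B$. We use the following known results.
\begin{itemize}
\item[(F1)] $w$ is subharmonic, and harmonic off $\Gamma(w)$. It is locally Lipschitz, with interior bounds depending only on $n$, $q_1$, $q_2$ and $\|w\|_{L^2(B)}$. See \cite[Sections 2 and 5]{ACF}.
\item[(F2)] If $x\in\overline{\{w>0\}}$ and $B_s(x)\subset B$, then $\sup_{B_s(x)}w\ge c(n,q_1)\,s$. See \cite[Section 3]{ACF}.
\item[(F3)] If $w$ is $L$-Lipschitz in $B_{2s}(x)\subset B$ and $x\in\Gamma(w)$, then $cs^{n-1}\le\Delta w^+(B_s(x))\le Cs^{n-1}$, with constants depending on $n,q_1,L$. This follows from (F2) and \eqref{mass}. By a covering argument, $\Gamma(w)$ has locally finite $\HH^{n-1}$ measure, $\{w>0\}$ has locally finite perimeter, and $\{\dist(\cdot,\Gamma(w))<t\}$ has locally measure $O(t)$.
\item[(F4)] Let $q$ be continuous and $x\in\Gamma(w)$, and set
$$w_{x,r}(y):=\frac{w(x+ry)}{r\sqrt{q(x)}}.$$
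Along a subsequence of any $r_j\to0$, these functions converge locally uniformly and in $W^{1,2}_{\rm loc}$ to a \emph{blow-up}, which minimizes $J_1$ in every ball. By the equality case of the monotonicity formula, every blow-up is either nonnegative or a two-plane solution. See \cite{ACF}, \cite[Section 9]{DT} and \cite[Theorem 2.9]{PSU}.
\item[(F5)] For each $L$ there are $\bar\eta,C>0$ with the following property. Let $q\equiv1$ and $B=B_1$, and let $w$ be $L$-Lipschitz, positive where $x_n>\bar\eta$ and nonpositive where $x_n\le-\bar\eta$. Then $\{w>0\}=\{x_n>g(x')\}$ in $B_{1/2}$, with $\|g\|_{C^2}\le C$, and $|\na w^+|^2-|\na w^-|^2=1$ on this graph. See \cite[Theorem 1.1]{DFS1} and the main theorem of \cite{DFS2}. These are stated for viscosity solutions, a class that contains the minimizers; compare \cite[Lemma 11.17]{CS} and \cite[Lemma 11.2]{DKV}.
\item[(F6)] If $q\equiv1$ and $w\ge0$, then $\Gamma(w)$ is smooth outside a closed set which is empty for $n\le6$, locally finite for $n=7$, and of dimension at most $n-7$ for $n\ge8$ \cite{O}. In $\R^7$ there is a nonnegative homogeneous minimizer whose free boundary is a double cone, singular only at the origin \cite{DJ}.
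\end{itemize}

\subsection{Amplitude variations}

\begin{lem}\label{L:amp}
Let $q$ be a weight, and let $w$ satisfy $|w|\le Lr$ and $|\na w|\le L$ in $B_{2r}$. For a competitor $v$ put
$$G(v):=J_q[v;B_{2r}]-J_q[w;B_{2r}],\qquad\delta_q(v):=\int q\,(\I v-\I w).$$
There are $\kappa,c>0$, depending only on $n,q_1,q_2,L$, such that if
\begin{equation}\label{amphyp}
G(v)\ge-\kappa\,r^{-n}\delta_q(v)^2\quad\text{for every competitor in }B_{2r},
\end{equation}
then $G(v)\ge c\,r^{-n}|S(v)|^2$ for every competitor in $B_r$.
\end{lem}

\begin{proof}
By scaling, let $r=1$. Let $\eta$ be a cutoff for $B_1$ and let $|t|\le1/2$. The function $(1+t\eta)w$ has the same positivity set as $w$, so $G((1+t\eta)w)\ge0$. The left side is a quadratic polynomial in $t$ vanishing at $0$. Hence it equals $bt^2$, where $b:=\int|\na(\eta w)|^2\le C$.

Let $v$ be a competitor in $B_1$, and write $\delta=\delta_q(v)$. The function $(1+t\eta)v$ has the same positivity set as $v$. It differs from $(1+t\eta)w$ only in $B_1$, where $\eta=1$. Therefore
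\begin{equation}\label{ampid}
G\big((1+t\eta)v\big)=bt^2+(1+t)^2\big(G(v)-\delta\big)+\delta.
\end{equation}
Take $t:=2\kappa\delta$, with $\kappa$ so small that $|t|\le1/2$ and $4b\kappa\le1$. By \eqref{amphyp} and \eqref{ampid},
$$(1+t)^2G(v)\ge(2+t)\,t\delta-bt^2-\kappa\delta^2\ge(3\kappa-4b\kappa^2-\kappa)\,\delta^2\ge\kappa\delta^2.$$
Apply this to $v_1:=\max\{v,w\}$ and $v_2:=\min\{v,w\}$. Since $G(v)=G(v_1)+G(v_2)$ and $\delta_q(v_1)-\delta_q(v_2)\ge q_1|S(v)|$, the claim follows.
\end{proof}

\subsection{A one-sided volume constraint}
Let $\psi:=\dist(\cdot,\p\Om)$, a positive function in $W_0^{1,2}(\Om)$. Given a nonharmonic minimizer $u$ of $J$, we write
\begin{equation}\label{defw}
w:=\sigma u,\qquad\delta(v):=\M(v)-\M(w).
\end{equation}
The next lemma takes the place of the monotonicity of $\Phi_0$.

\begin{lem}\label{L:side}
Let $u$ be a nonharmonic minimizer. Then
\begin{equation}\label{side}
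\D(w)\le\D(v)\quad\text{for all }v\in w+W^{1,2}_0(\Om)\text{ with }\delta(v)\le0.
\end{equation}
If $\sigma=-1$, then also $|\{u=0\}|=0$.
\end{lem}

\begin{proof}
The set $\mathcal U:=\{v\in\A:\D(v)<\D(u)\}$ is open, convex and contains $h$. By minimality, $\M\ne m$ on $\mathcal U$. We claim that $\M-m$ has constant sign on $\mathcal U$. Some care is needed because $\M$ is not continuous.

Suppose that $v_0,v_1\in\mathcal U$ and $\M(v_0)<m<\M(v_1)$. Take a nonconstant affine function $\ell$ with $0<\ell<1$ in $\Om$, and set
$$v_{s,\e}:=(1-s)v_0+sv_1+\e(s-\ell)\psi,\qquad s\in[0,1].$$
For small $\e>0$ these functions lie in $\mathcal U$, with $v_{0,\e}\le v_0$ and $v_{1,\e}\ge v_1$. Hence $s\mapsto\M(v_{s,\e})$ is discontinuous at some $s(\e)$. By dominated convergence, $Z_\e:=\{v_{s(\e),\e}=0\}$ has positive measure.

There are uncountably many such sets and $|\Om|<+\infty$. So there are distinct $\e_1,\e_2,\e_3$ for which $Z:=\bigcap_iZ_{\e_i}$ has positive measure. With $s_i:=s(\e_i)$, on $Z$ we have
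$$\frac{v_0}\psi+s_i\,\frac{v_1-v_0}\psi+\e_is_i-\e_i\ell=0,\qquad i=1,2,3.$$
If two of the $s_i$ coincide, subtraction shows that $\ell$ is constant on $Z$. Otherwise, taking the second divided difference $[\,\cdot\,]$ at the nodes $s_1,s_2,s_3$ gives $[\e_is_i]=[\e_i]\,\ell$ on $Z$. If $[\e_i]=0$, then $\e_i=p+p's_i$ for some $p,p'$, and $p'=[\e_is_i]=0$, although the $\e_i$ are distinct. So $\ell$ is again constant on $Z$. This contradicts $|Z|>0$ and proves the claim.

If $\sigma=1$, the claim is \eqref{side}. Let $\sigma=-1$ and $v\in\mathcal U$. Since $v+\e\psi\in\mathcal U$ for small $\e>0$, we have $\int_{\{v\ge0\}}Q<m$, that is,
$$\M(-v)>\M(-u)+\int_{\{u=0\}}Q.$$
This gives \eqref{side}. If $|\{u=0\}|>0$, it also shows that no perturbation of $u$ in a small ball belongs to $\mathcal U$. Then $u$ would be harmonic.
\end{proof}

Testing \eqref{side} with $w-t\phi$, where $\phi\ge0$ and $t>0$, we see that $\Delta w$ is a nonnegative measure. Testing it with harmonic replacements, we see that for every ball $B\Subset\Om$
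\begin{equation}\label{onephase}
w\text{ is harmonic in $B$ if $w>0$ a.e.\ in $B$, or if $w\le0$ a.e.\ in $B$.}
\end{equation}

\begin{lem}\label{L:harm}
If a minimizer $u$ is harmonic, $\Gamma\ne\varnothing$ and $\Phi_0'(m)$ exists, then $\Phi_0'(m)=0$.
\end{lem}

\begin{proof}
By Hopf's lemma, $\na u\ne0$ at some point of $\Gamma$. Let $\eta$ be a cutoff for a small ball centered there. Then $\D(u+t\eta)-\D(u)=O(t^2)$, while $c\le(\M(u+t\eta)-m)/t\le C$ for small $t\neq0$ of either sign.
\end{proof}

\section{Irregular free boundaries}\label{S:irr}

We first show that one-phase minimizers of the linear problem can be transplanted to a given nonlinearity.

\begin{prop}\label{P:conv}
Let $\Phi_0:[0,+\infty)\to[0,+\infty)$ be continuous and not nonincreasing. Let $U\ge0$ minimize $J_q$ in $B_3$, with $0\in\Gamma(U)$. Then there are $A,\e>0$ and a smooth $\theta\ge0$ such that $AU$ minimizes $J$ in $\Om=B_1$ for $Q=\e q+\theta$.
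\end{prop}

\begin{proof}
Choose $0<t_1<t_2$ with $\Phi_0(t_1)<\Phi_0(t_2)$. For small $k>0$, the function $\Phi_0(t)+k/(t-t_1)$ attains its minimum over $(t_1,t_2]$ at an interior point $m$. Put $\Lambda:=k/(m-t_1)^2$. Since $\Phi_0\ge0$, there is $C_0$ such that
$$\Phi_0(m+s)\ge\Phi_0(m)+\Lambda s-C_0s^2\qquad\text{for all }s\ge-m.$$

Being subharmonic, $U$ is positive somewhere on $\p B_1$. So for small $\tau$ there are at least $c\tau^{1-n}$ disjoint balls $B_\tau(y_j)$, with $y_j\in\p B_1$, on which $U\ge c$. For small $\e$ we can choose a smooth $\theta$, supported in these balls, with $0\le\theta\le C/\tau$ and $\M(U)=m$. Set $A^2:=\Lambda\e$.

Let $v$ be a competitor for $U$ in $B_1$. We may assume $v\ge0$, since passing to $v^+$ does not increase $J$. In the notation of Lemma \ref{L:amp} we have $G(v)\ge c\,\delta_q(v)^2$. Also $\M(v)-m=\e\delta_q(v)-\zeta$, where $\zeta:=\int_{B_1\cap\{v=0\}}\theta\le m$. Hence
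$$J[Av]-J[AU]\ge\Lambda\e\,G(v)-\Lambda\zeta-2C_0\e^2\delta_q(v)^2-2C_0\zeta^2\ge\frac{\Lambda\e}2\,G(v)-(\Lambda+2C_0m)\,\zeta,$$
once $\e$ is fixed small enough, independently of $\tau$.

Let $\hat v$ be the harmonic replacement of $v$ in all the balls $B_\tau(y_j)$, and let $Z$ be the zero set of $v$ in their union. By an inequality of \cite{AC} (see \cite[Lemma 3.7]{V}),
$$\tau^{-2}\,|Z\cap B_\tau(y_j)|\,\Big(\fint_{\p B_\tau(y_j)}v\Big)^2\le C\int_{B_\tau(y_j)}|\na(v-\hat v)|^2.$$
On at least half of each sphere $v=U\ge c$. Thus $0\le G(\hat v)\le G(v)-c\tau^{-2}|Z|+q_2|Z|$. For small $\tau$ this gives $\zeta\le C|Z|/\tau\le C\tau\,G(v)$, and so $J[Av]\ge J[AU]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(i) and (ii)]
For (i), apply Proposition \ref{P:conv} to the cone of \cite{DJ}, extended as a constant in $n-7$ further variables.

For (ii), it suffices to find a nonnegative minimizer of $J_q$ in a small disk, with $q\in C^\omega$, whose free boundary is not $C^1$ at the center. We may assume $\omega(1)\le1$. For $t\in(0,1]$ let
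$$I(t):=\int_t^1\frac{\omega(s)}s\,ds,\qquad\varphi(t):=\omega(t)\cos I(t),$$
and extend $\varphi$ as an odd function. Then $|\varphi(t)|\le\omega(|t|)$ and $|\varphi'(t)|\le2\omega(|t|)/|t|$, so $\varphi\in C^\omega$. Moreover $\int_r^1\varphi(t)\,dt/t=\sin I(r)$, and $I(r)\to+\infty$ as $r\to0$.

The function $H(z):=\frac1{\pi i}\int_{-1}^1\frac{\varphi(t)}{t-z}\,dt$ is holomorphic in the upper half-plane. It is continuous up to $(-1,1)\setminus\{0\}$, where $\operatorname{Re}H=\varphi$. By the two bounds on $\varphi$, the range $|t|<2|z|$ contributes $O(\omega(|z|))$ to the integral. In the remaining range, $(t-z)^{-1}=t^{-1}+O(|z|t^{-2})$. Hence
\begin{equation}\label{osc}
H(z)=-\tfrac{2i}\pi\sin I(2|z|)+o(1)\qquad\text{as }z\to0.
\end{equation}

Let $f'=e^{H/10}$ and $f(0)=0$. In a small half-disk $|f'-1|\le1/5$. So $f$ is bi-Lipschitz there, and it maps the diameter onto a Lipschitz graph over the $x_1$ axis. The tangent at $f(t)$ has angle $\operatorname{Im}H(t)/10$, which by \eqref{osc} has no limit as $t\to0$. Near the origin, define $U:=\operatorname{Im}f^{-1}$ above the graph and $U:=0$ below it. In $\{U>0\}$ the function $U$ is harmonic, $\p_2U\ge1/2$, and $|\na U|^2$ extends continuously to the graph, with value $e^{-\varphi(t)/5}$ at $f(t)$. Call this value $q(x_1)$, where $x_1=\operatorname{Re}f(t)$. Then $q\in C^\omega$.

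We check minimality by the classical calibration with vertical translates. For small $|x_1|$ and $s>0$, define a smooth bounded field $p$ by $\na U(x)=p(x_1,U(x))$. The equation $\Delta U=0$ reads $2\p_1p_1=-\p_s|p|^2$. Let $v$ be a competitor in a small disk $B$. By truncation we may assume $0\le v\le\sup_BU$. For $\e>0$,
$$\dv\Big(2\int_\e^{\max\{v,\e\}}p(x_1,s)\,ds\Big)=\Big(2p(x_1,v)\cdot\na v-|p(x_1,v)|^2+|p(x_1,\e)|^2\Big)\chi_{\{v>\e\}}.$$
The integral of the left side over $B$ is the same for $v$ and for $U$. Letting $\e\to0$, we obtain
$$J_q[v]-J_q[U]=\int_{B\cap\{v>0\}}|\na v-p(x_1,v)|^2\ge0.\qedhere$$
\end{proof}

\section{Failure of exact linearization for H\"older data}\label{S:fail}

\begin{proof}[Proof of Theorem \ref{T:sharp}(iii)]
Since $a<1$, we can fix $b\in(a,1)$ so close to $1$ that
\begin{equation}\label{expo}
\frac{1-b/2}{1+a}+\frac{3b}4\ge1.
\end{equation}
Let $\Om:=(-1,1)^2$, $u:=x_2^+$ and, for $\e\in(0,1/2)$,
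$$Q:=1-\tfrac12(x_2^+)^a-\e(x_2^-)^b,\qquad\Phi_0(t):=t+\tfrac18\big(|t-m|^{1+a}-m^{1+a}\big),\qquad m:=\M(u).$$
As $m\le2$, we have $\Phi_0'\ge1/2$.

We show that $u$ minimizes $J$ if $\e$ is small. Let $v\ge0$ have the boundary values of $u$, and put
$$S_1:=\{v>0,\ x_2<0\},\qquad S_2:=\{v=0,\ x_2>0\},\qquad T:=\int_{\{v>0\}}|\na v-e_2|^2,\qquad\delta:=\M(v)-m.$$
Since $\int\p_2v=\int\p_2u$, we have $T=J_1[v;\Om]-J_1[u;\Om]$. Therefore
\begin{equation}\label{exid}
\D(v)-\D(u)+\delta=T+\frac12\int_{S_2}x_2^a-\e\int_{S_1}|x_2|^b.
\end{equation}
Now $\int_{S_2}x_2^a\ge c|S_2|^{1+a}$ and $|S_1|\le2(|\delta|+|S_2|)$. Hence
$$J[v]-J[u]\ge cN-\e\int_{S_1}|x_2|^b,\qquad\text{where }N:=T+|S_1|^{1+a}.$$
It remains to prove $\int_{S_1}|x_2|^b\le CN$, and for this we may assume $N\le1$.

Let $v_0:=v(\cdot,0)$, and let $T(x_1)$ be the integral of $(1-\p_2v)^2$ over the vertical section of $S_1$ at $x_1$. We integrate $1\le2\p_2v+(1-\p_2v)^2$ over the components of this section. Those on which $v$ vanishes at both ends have total length at most $T(x_1)$. There is at most one other component. It ends at $x_2=0$ and has length at most $\min\{1,2v_0(x_1)+T(x_1)\}$. Consequently
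$$\int_{S_1}|x_2|^b\le CT+C\int v_0^{1+b}.$$
Next, $\int v_0=\int_{S_1}\p_2v\le2|S_1|+T\le CN^{1/(1+a)}$. The trace inequality for $(v-x_2)^+$ in $\Om\cap\{x_2>0\}$ gives $\int v_0^3\le CT^{3/2}$. By H\"older's inequality and \eqref{expo},
$$\int v_0^{1+b}\le\Big(\int v_0\Big)^{1-b/2}\Big(\int v_0^3\Big)^{b/2}\le CN.$$
So $u$ is a minimizer for small $\e$.

Finally, let $\eta$ be a cutoff for an arbitrarily small ball centered on $\Gamma$, and take $v=(x_2+t\eta)^+$. The right side of \eqref{exid} is $o(t)$, while $\delta=t\int\eta(x_1,0)\,dx_1+o(t)$. Thus $u$ can minimize $J_{\lambda Q}$ only if $\lambda=1$. But for small $t>0$ the set $S_2$ is empty, and the right side of \eqref{exid} is at most $Ct^2-c\,\e\,t^{1+b}<0$.
\end{proof}

\section{Lipschitz continuity and nondegeneracy of the minimizers}\label{S:lip}

In this section and the next, $u$ is a nonharmonic minimizer, we use the notation \eqref{defw}, and constants may depend on $u$. Here $Q$ is only measurable.

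The measure $\mu:=\Delta w$ is nonzero. It has no atoms, since $w\in W^{1,2}$ and $n\ge2$. So we can fix two balls $B^1$, $B^2$, centered on its support, whose doubles have disjoint closures contained in $\Om$. By \eqref{onephase}, both $\{w>0\}$ and $\{w\le0\}$ have positive measure in each $B^i$.

We call $v$ a \emph{local competitor} if it is a competitor for $w$ in a ball of radius at most $r_1$ contained in $\Om$. The number $r_1>0$ will be decreased finitely many times. We take it so small that each such ball misses $2B^1$ or $2B^2$. A local competitor can then be glued to any competitor in that double, and the changes of $\D$ and of $\M$ add up.

\begin{lem}\label{L:down}
There is $K$ such that, for $i=1,2$ and all small $s>0$, some competitor $v$ in $2B^i$ satisfies $\delta(v)\le-s$ and $\D(v)\le\D(w)+Ks$.
\end{lem}

\begin{proof}
Let $\eta$ be a cutoff for $B^i$. For small $t>0$ put $v_t:=(w^+-t\eta)^+-w^-$ and $E_t:=B^i\cap\{0<w\le t\}$. Then $\delta(v_t)\le-Q_1|E_t|$, and \eqref{side} gives
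$$0\le\D(v_t)-\D(w)\le Ct-\int_{E_t}|\na w|^2.$$
The function $\min\{w^+,t\}$ vanishes on a fixed subset of $B^i$ of positive measure. By the Poincar\'e inequality in $W^{1,1}(B^i)$,
$$ct\le\int_{B^i}\min\{w^+,t\}\le C\int_{E_t}|\na w|\le C\,|E_t|^{1/2}\,t^{1/2}.$$
So $|E_t|\ge ct$, and we take $t$ proportional to $s$.
\end{proof}

Gluing and using \eqref{side}, we find that every local competitor satisfies
\begin{equation}\label{up}
\D(w)\le\D(v)+K\,\delta(v)^+.
\end{equation}
Let $B_{2r}(x)\subset\Om$ with $2r\le r_1$, and let $\eta$ be a cutoff for $B_r(x)$. For $t\ge0$,
\begin{equation}\label{bump}
\D(w+tr\eta)-\D(w)\le-2tr\,\mu(B_r(x))+Ct^2r^n.
\end{equation}
With $t=1$, \eqref{up} and \eqref{bump} give
\begin{equation}\label{growth}
\mu(B_r(x))\le Cr^{n-1}.
\end{equation}
The potential of a compactly supported measure with this growth is continuous. Hence $w$ is continuous, and by \eqref{onephase} it is harmonic off $\Gamma(w)$.

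\begin{lem}\label{L:up}
There is $k>0$ such that, for $i=1,2$ and all small $s>0$, some competitor $v$ in a ball of radius $Cs^{1/n}$ contained in $B^i$ satisfies $0<\delta(v)\le s$ and $\D(v)\le\D(w)-ks$.
\end{lem}

\begin{proof}
Since $w$ is not superharmonic in $B^i$, neither is $\tilde w:=w-\e w^-$ for some small $\e>0$. So there is a quadratic polynomial $R$, with $\Delta R>0$, such that $R-\tilde w$ has a strict local maximum at some $x_0\in B^i$.

We can arrange that $\na R(x_0)\ne0$. Indeed, let $e$ be a unit eigenvector of $D^2R$ with eigenvalue $\lambda_e>0$, and set $R_\tau:=R+\tau e\cdot x$. Fix a closed ball around $x_0$ in which $x_0$ is the only maximum point of $R-\tilde w$. For small $\tau>0$, the maximum of $R_\tau-\tilde w$ in this ball is attained at an interior point $x_\tau$. Comparing the two maxima gives $e\cdot(x_\tau-x_0)\ge0$. Hence
$$e\cdot\big(\na R_\tau(x_\tau)-\na R(x_0)\big)=\lambda_e\,e\cdot(x_\tau-x_0)+\tau>0,$$
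and one of the two gradients is nonzero.

As $\tilde w$ is harmonic in $\{w\ne0\}$, we must have $w(x_0)=0$. Normalize $R(x_0)=0$. Then $\tilde w\ge R$ near $x_0$, that is, $w\ge R+\frac\e{1+\e}R^-$. Since $R$ is subharmonic and $\na R(x_0)\neq0$, it follows that $\fint_{\p B_r(x_0)}w\ge cr$ for all small $r$. By \eqref{mass} and \eqref{growth}, $\mu(B_r(x_0))\ge cr^{n-1}$.

Now \eqref{bump}, with $t$ small and fixed, gives a competitor $v$ in $B_{2r}(x_0)$ with $\D(v)\le\D(w)-cr^n$. We have $\delta(v)>0$ by \eqref{side}, and we choose $r$ so that $Q_2|B_{2r}|=s$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{T:lin} and of Corollary \ref{C:lip}]
We may assume $k\le K$. If a local competitor has $\delta(v)<0$, we glue it to the function of Lemma \ref{L:up} with $s=-\delta(v)$. Together with \eqref{up}, this shows that every local competitor satisfies
$$\D(w)\le\D(v)+\max\{K\delta(v),\,k\delta(v)\}.$$
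Let $q:=kQ$ in $\{w>0\}$ and $q:=KQ$ elsewhere. Then
$$\int q\,(\I v-\I w)=K\int_{\{v>0\ge w\}}Q-k\int_{\{w>0\ge v\}}Q\ge\max\{K\delta(v),\,k\delta(v)\}.$$
So $w$ minimizes $J_q$ in all small balls, and (F1)--(F3) give Corollary \ref{C:lip}.

Finally, let $\sigma=-1$, so that $|\{u=0\}|=0$. Suppose that $u$ does not change sign near one of its zeros. By \eqref{onephase} it is harmonic there, hence it vanishes identically there, which is impossible. Thus $\Gamma(u)=\Gamma(-u)=\{u=0\}$.
\end{proof}

\section{Free boundary condition and exact linearization}\label{S:fbc}

\begin{proof}[Proof of Theorem \ref{T:lin}(i)]
The set $E:=\{w>0\}$ has finite and positive perimeter in $B^i$. Let $\nu_E$ be its outer normal, and choose $X_i\in C_0^\infty(B^i,\R^n)$ with $\int_{\p^*E}Q\,X_i\cdot\nu_E\,d\HH^{n-1}=1$. If $\phi_t$ is the flow of $X_i$, then
$$\delta(w\circ\phi_t^{-1})=\int_0^t\int_{\p^*E}(Q\circ\phi_\tau)\,\det D\phi_\tau\;X_i\cdot\nu_E\,d\HH^{n-1}\,d\tau=t+O\big(|t|\,\omega(|t|)\big).$$
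For smooth $Q$ the first equality follows from the divergence theorem, because $\varrho:=(Q\circ\phi_\tau)\det D\phi_\tau$ solves $\p_\tau\varrho=\dv(\varrho X_i)$. It extends to continuous $Q$ by uniform approximation. A change of variables shows that $\D(w\circ\phi_t^{-1})$ is smooth in $t$. So there is $\lambda_i\in\R$ such that, for each small $s\in\R$, some competitor $w_s^i$ in $B^i$ satisfies
$$\delta(w^i_s)=s,\qquad\D(w^i_s)=\D(w)-\lambda_is+O\big(|s|\,\omega(|s|)\big).$$

Gluing $w^1_s$ to $w^2_{-s}$ and using \eqref{side}, we get $\lambda_1=\lambda_2=:\lambda$. Gluing a local competitor $v$ to $w^i_{-\delta(v)}$, we get
\begin{equation}\label{almost}
\D(v)-\D(w)+\lambda\,\delta(v)\ge-C\,|\delta(v)|\,\omega(|\delta(v)|).
\end{equation}
Testing \eqref{almost} with the functions of Lemma \ref{L:up} and letting $s\to0$ shows that $\lambda\ge k>0$. Put $\Lambda:=\sigma\lambda$. The function $\sigma w^1_s$ belongs to $\A$, and $\M(\sigma w_s^1)=m+\sigma s$; for $\sigma=-1$ this uses that its zero set is negligible. So $J[u]\le J[\sigma w^1_s]$ gives \eqref{subgrad}.

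We now remove the error in \eqref{almost} by changing the weight away from $\Gamma$. With $A$ to be chosen, let
$$\theta:=\min\Big\{A\,\omega\big(\dist(\cdot,\Gamma)\big),\ \frac{\lambda Q_1}2\Big\},\qquad q:=\begin{cases}\lambda Q-\theta&\text{in }\{w>0\},\\ \lambda Q+\theta&\text{in }\{w\le0\}.\end{cases}$$
A segment in $\Om$ joining the two phases meets $\Gamma$, so $q\in C^\omega(D)$. Let $v$ be a competitor in a ball of radius at most $r_0\le r_1$ contained in $D$, and let $S=S(v)$. By \eqref{almost},
$$J_q[v]-J_q[w]\ge\int_S\theta-C_1|S|\,\omega(|S|).$$
By (F3) there is $C_2\ge1$ such that $|D\cap\{\dist(\cdot,\Gamma)<t\}|\le C_2t$ for all $t>0$. So at least half of $S$ lies at distance at least $|S|/(2C_2)$ from $\Gamma$. By the concavity of $\omega$,
$$\int_S\theta\ge\frac{|S|}2\min\Big\{\frac{A\,\omega(|S|)}{2C_2},\ \frac{\lambda Q_1}2\Big\}.$$
Taking $A:=4C_1C_2$, and $r_0$ with $4C_1\omega(|B_{r_0}|)\le\lambda Q_1$, we obtain $J_q[v]\ge J_q[w]$.
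\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lin}(ii)]
We claim that, with $\lambda=\sigma\Lambda$, every local competitor satisfies
\begin{equation}\label{quad}
\D(v)-\D(w)+\lambda\,\delta(v)\ge-C\,\delta(v)^2.
\end{equation}
If $Q$ is Lipschitz, this is \eqref{almost}. If $\Phi_0$ is $C^{1,1}$ near $m$, it follows from
$$\D(v)-\D(w)\ge\Phi_0(m)-\Phi_0\big(m+\sigma\delta(v)\big).$$
For $\sigma=1$ the last inequality is the minimality of $u$. For $\sigma=-1$, compare $u$ with $-v+\e\psi$ and note that $\M(-v+\e\psi)\to\int_{\{v\le0\}}Q=m-\delta(v)$ as $\e\searrow0$. This proves \eqref{quad}, and Lemma \ref{L:up} again gives $\lambda>0$.

Let $q:=\lambda Q$, and let $L$ bound $|\na w|$ in a neighborhood of $\overline D$. Fix a large $N\ge2L$, and consider $B_r(x_0)\subset D$ with $r\le r_0$.

Suppose first that $|w(x_0)|\le Nr$. Then $|w|\le2Nr$ in $B_{2r}(x_0)$, and for small $r_0$ the inequality \eqref{quad} implies \eqref{amphyp}. So Lemma \ref{L:amp} gives \eqref{gain}.

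Suppose next that $|w(x_0)|>Nr$. Then $w$ is harmonic in $B_r(x_0)$, and $|v-w|\ge Nr/2$ on $S=S(v)$. By the Poincar\'e inequality, if $N$ was chosen large,
$$J_q[v]-J_q[w]\ge\int|\na(v-w)|^2-\lambda Q_2|S|\ge(c_nN^2-\lambda Q_2)\,|S|\ge|S|\ge\frac{|S|^2}{|B_r|}.$$

Finally, if $J_q[v]=J_q[w]$, then $|S(v)|=0$ by \eqref{gain}. So $(v+w)/2$ has the same positivity set as $w$ up to a null set, and the strict convexity of $\D$ forces $v=w$.
\end{proof}

\section{Improvement of flatness}\label{S:flat}

This section concerns the linear functional only. The point of the next statement is that the error is linear in the oscillation $\tau$ of the weight.

\begin{prop}\label{P:decay}
Let $L\ge1$ and $\gamma\in(0,1)$. There is $C=C(n,L,\gamma)$ such that for every $\rho\in(0,1/20)$ one can find $\e>0$ with the following property. Let $w$ be an $L$-Lipschitz minimizer of $J_q$ in $B_3$ with $0\in\Gamma(w)$, and let $P$ be a two-plane solution. Suppose that
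$$|q-1|\le\tau,\qquad0<\tau\le\e,\qquad\E:=\|w-P\|_{L^1(B_1)}\le\e.$$
Then there is a two-plane solution $P'$ with
$$|\xi(P')-\xi(P)|\le C(\E+\tau),\qquad\|w-P'\|_{L^1(B_\rho)}\le C\rho^{n+1+\gamma}\E+C\tau.$$
\end{prop}

\begin{proof}
We write $\Gamma=\Gamma(w)$ and $\mu^+=\Delta w^+$, and we rotate so that $P$ has $\nu=e_n$. The symbol $o(1)$ denotes quantities that tend to zero uniformly as $\e\to0$.

\smallskip
\emph{Step 1: freezing the weight.}
Let $v$ minimize $J_{1-\tau}$ among the competitors for $w$ in $B_1$. Since $q\ge1-\tau$, the minimality of $w$ gives $J_{1-\tau}[w]\le J_{1-\tau}[\min\{v,w\}]$. Hence $J_{1-\tau}[\max\{v,w\}]\le J_{1-\tau}[v]$, and we may assume that $z:=v-w\ge0$. As $v$ lies between $w$ and the harmonic replacement of $w$, the function $z$ is continuous in $\overline{B_1}$ and vanishes on $\p B_1$.

By Lemma \ref{L:amp} and the minimality of $v$, we have $c|S(v)|^2\le G(v)\le2\tau|S(v)|$. Therefore $G(v)\le C\tau^2$. Now we vary the amplitude of the positive part only. With $\eta$ a cutoff for $B_1$, the computation leading to \eqref{ampid} gives
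$$0\le G\big((1+\tau\eta)v^+-v^-\big)\le G(v)+(2\tau+\tau^2)\int_{B_1}\big(|\na v^+|^2-|\na w^+|^2\big)+C\tau^2.$$
Since $v^+-w^+=z$ on $\Gamma$, it follows that
\begin{equation}\label{trace}
\int_{B_1}z\,d\mu^+\le\int_{B_1}(v^+-w^+)\,d(\Delta w^++\Delta v^+)=\int_{B_1}\big(|\na w^+|^2-|\na v^+|^2\big)\le C\tau.
\end{equation}
As $v$ and $w^-$ are subharmonic, $-\Delta z\le\mu^+$. So \eqref{trace} also gives $\int|\na z|^2\le C\tau$.

\smallskip
\emph{Step 2: the frozen minimizer is smooth.}
By Step 1, both $w-P$ and $v-P$ are $o(1)$ in $L^1(B_1)$. The functions $v$ and $P$ are uniformly Lipschitz in $B_{7/8}$, the first by (F1) and the second by convexity. So $w-P$ and $v-P$ are $o(1)$ uniformly in $B_{7/8}$. From $w(0)=0$ and (F2) we get $d=o(1)$, and then $\alpha\le C$.

By (F2) again, in $B_{3/4}$ both $w$ and $v$ are positive where $x_n>o(1)$ and nonpositive where $x_n<-o(1)$. We apply (F5) to $\tilde v:=(1-\tau)^{-1/2}v$. Thus $\{v>0\}=\{x_n>g(x')\}$ in $B_{3/8}$, with $\|g\|_{C^2}\le C$. Set
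$$f_1:=\tilde v-\alpha(x_n-d)\ \text{ above the graph},\qquad f_2:=\tilde v-\beta(x_n-d)\ \text{ below it}.$$
By boundary Schauder estimates, these harmonic functions are bounded in $C^{1,\gamma'}$ within $B_{1/3}$, for every $\gamma'<1$. By interpolation, $f_1$, $f_2$ and $g$ are $o(1)$ in $C^{1,\gamma}$ there.

\smallskip
\emph{Step 3: we claim that $\|z\|_{L^1(B_{1/4})}\le C\tau$.}
Let $y$ be one of the points $y^\pm:=\pm e_n/8$, so that $\dist(y,\Gamma)\ge1/10$. Let $\mathcal G$ be the Green function of $B_2\setminus\Gamma$ with pole $y$, extended by zero, and let $\varkappa$ be the harmonic measure with the same pole. By (F3), the points of $\Gamma$ satisfy Wiener's criterion. So $\mathcal G$ is continuous in $B_2\setminus\{y\}$, where $\Delta\mathcal G=\varkappa$. Also $\mathcal G\le C$ outside $B_{1/20}(y)$. For $x\in\Gamma\cap B_1$ and $s\le1/80$ we have
\begin{equation}\label{hm}
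\varkappa(B_s(x))\le Cs^{n-1}.
\end{equation}
Indeed, if $y=y^+$, the maximum principle gives $\mathcal G\le Cw^+$ outside $B_{1/20}(y)$. Then $\mathcal G\le Cs$ in $B_{2s}(x)$, and \eqref{hm} follows. If $y=y^-$, then $\mathcal G\,w^+\equiv0$, and \eqref{hm} follows from \eqref{acf} and the lower bound in (F3).

By \eqref{hm} and (F3), $\varkappa\le C\mu^+$ on $\Gamma\cap B_1$. Since $z$ is subharmonic in $B_1\setminus\Gamma$ and vanishes on $\p B_1$, the maximum principle and \eqref{trace} give
\begin{equation}\label{poles}
z(y^\pm)\le\int_{\Gamma\cap B_1}z\,d\varkappa\le C\tau.
\end{equation}

On the other hand, $z$ is superharmonic on each side of the graph of $g$. Choose domains $O^\pm$ with
$$B_{1/4}\cap\{\pm(x_n-g)>0\}\subset O^\pm\subset B_{1/3}\cap\{\pm(x_n-g)>0\},$$
which are the images of two fixed smooth domains under $x\mapsto x+g(x')e_n$. They are uniformly $C^2$. So the boundary gradient estimate and Hopf's lemma show that their Green functions satisfy
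$$\int_{O^\pm}\mathcal G_\pm(\zeta,x)\,d\zeta\le C\dist(x,\p O^\pm)\le C\,\mathcal G_\pm(y^\pm,x).$$
Hence $\int_{O^\pm}f\le Cf(y^\pm)$ for every Green potential $f$ of a nonnegative measure. Every nonnegative superharmonic function is an increasing limit of such potentials. Taking $f=z$ and using \eqref{poles}, we obtain the claim. In particular,
\begin{equation}\label{Etilde}
\|\tilde v-w\|_{L^1(B_{1/4})}\le C\tau,\qquad\tilde\E:=\|\tilde v-P\|_{L^1(B_{1/4})}\le\E+C\tau.
\end{equation}

\smallskip
\emph{Step 4: a linear estimate for $\tilde v$.}
In $B_{1/5}^+$ define
$$W_1(x):=f_1(x',g(x')+x_n),\qquad W_2(x):=f_2(x',g(x')-x_n).$$
Then $\Delta W_i=\dv(A_i\na W_i)$, with matrices $A_i$ that are $o(1)$ in $C^{0,\gamma}$. On $\{x_n=0\}$ we have $W_1=-\alpha(g-d)$ and $W_2=-\beta(g-d)$. The free boundary condition reads $|\alpha e_n+\na f_1|^2-|\beta e_n+\na f_2|^2=\alpha^2-\beta^2$. Hence, on $\{x_n=0\}$,
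$$\beta W_1-\alpha W_2=0,\qquad\p_n(\alpha W_1+\beta W_2)=\tfrac12\big(|\na f_2|^2-|\na f_1|^2\big)=b_1\cdot\na W_1+b_2\cdot\na W_2,$$
with $b_i=o(1)$ in $C^{0,\gamma}$. We apply the $C^{1,\gamma}$ Schauder estimates for the Dirichlet problem to $\beta W_1-\alpha W_2$, and those for the Neumann problem to $\alpha W_1+\beta W_2$. Since $1\le\alpha\le C$, these two combinations control $W_1$ and $W_2$. The terms containing $A_i$ and $b_i$ are absorbed in the usual way, by using weighted interior norms. We obtain
\begin{equation}\label{schauder}
\sum_i\|W_i\|_{C^{1,\gamma}(B^+_{1/10})}\le C\sum_i\|W_i\|_{L^1(B^+_{1/5})}.
\end{equation}

The right side is at most $C\tilde\E$. To see this, let $Y$ be the region between the graph and the plane $\{x_n=d\}$, over $\{|x'|<1/5\}$. Outside $Y$ we have $f_i=\tilde v-P$, and in $Y$ we have $|f_i|\le C|g-d|$. Moreover $|\tilde v-P|\ge x_n-d$ where $d<x_n<g$, and $|\tilde v-P|\ge(x_n-g)/2$ where $g<x_n<d$. So the contribution of $Y$ is at most $C\int|g-d|^2\,dx'\le C\int_Y|\tilde v-P|$.

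\smallskip
\emph{Step 5: conclusion.}
By \eqref{schauder}, the functions $f_1$, $f_2$ and $g-d$ have $C^{1,\gamma}$ norm at most $C\tilde\E$ within $B_{1/15}$. Let $p:=(0,g(0))$, which lies in $B_\rho$ if $\e$ is small. The first order Taylor polynomials $\ell_1,\ell_2$ of $\tilde v$ at $p$, from above and from below, form a two-plane solution $P'$. It satisfies $|\xi(P')-\xi(P)|=|\na f_1(p)|\le C\tilde\E$.

In $B_\rho$ we have $|\tilde v-\ell_i|\le C\tilde\E\rho^{1+\gamma}$ on the corresponding side of the graph. Between the graph and its tangent plane at $p$ we have $|\ell_1-\ell_2|\le C\tilde\E\rho^{1+\gamma}$. Thus $|\tilde v-P'|\le C\tilde\E\rho^{1+\gamma}$ in $B_\rho$, and \eqref{Etilde} completes the proof.
\end{proof}

\section{Regularity of the free boundary}\label{S:reg}

\subsection{Flat points}

\begin{prop}\label{P:eps}
Let $w$ be a Lipschitz minimizer of $J_q$ in a ball $B$, where $q\in C^\omega$ and $\omega$ is Dini. There are $\e,\bar r>0$ with the following property. Suppose that $x_0\in\Gamma(w)$, $r\le\bar r$, $B_{4r}(x_0)\subset B$ and $\|w_{x_0,r}-P\|_{L^1(B_1)}<\e$ for some two-plane solution $P$. Then, near $x_0$, $\Gamma(w)$ is a $C^1$ graph, and at each of its points the blow-up is unique and is a two-plane solution. The graph is $C^{1,a}$ if $\omega(t)=t^a$ with $a\in(0,1)$.
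\end{prop}

\begin{proof}
Fix $0<b<\gamma<1$, with $b>a$ in the H\"older case. Choose $\rho$ in Proposition \ref{P:decay} so that $C\rho^\gamma\le\rho^b\le1/2$, and take the corresponding $\e$. Put $r_j:=\rho^jr$.

The hypothesis holds at every $x\in\Gamma(w)$ close to $x_0$. For such $x$, iterating Proposition \ref{P:decay} gives two-plane solutions $P^x_j$ such that $\E_j:=\|w_{x,r_j}-P_j^x\|_{L^1(B_1)}$ satisfies
$$\E_{j+1}\le\rho^b\E_j+C\omega(r_j),\qquad|\xi(P^x_{j+1})-\xi(P^x_j)|\le C\big(\E_j+\omega(r_j)\big).$$
The iteration never stops, because $\E_j\le\e$ for all $j$ if $\bar r$ is small. The Dini condition says that $\sum_j\omega(r_j)<+\infty$. Hence
$$\sum_{i\ge j}\big(\E_i+\omega(r_i)\big)\le t_j,$$
where $t_j\to0$ is independent of $x$, and $t_j\le Cr_j^a$ in the H\"older case. So $\xi(P^x_j)$ converges to a limit $\xi(x)$, with error at most $Ct_j$. As in Step 2 above, the translations $d$ of $P_j^x$ tend to zero uniformly. Therefore, as $s\to0$, $w_{x,s}$ converges in $L^\infty(B_1)$ to the homogeneous two-plane solution with vector $\xi(x)$, uniformly in $x$. Let $\nu(x):=\xi(x)/|\xi(x)|$.

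Let $x,\bar x$ be two such points with $r_{j+1}\le10|x-\bar x|\le r_j$ and $j$ large. In the ball $B_{r_j/10}(x+r_j\nu(x)/2)$ we have $w\ge cr_j$. So the approximations of $w$ given by $P_j^x$ and $P_j^{\bar x}$ are both affine there, and their $L^1$ distance is at most $Ct_jr_j^{n+1}$. Comparing their gradients, we find $|\xi(x)-\xi(\bar x)|\le Ct_j$. Thus $\nu$ is continuous, and it is $C^{0,a}$ in the H\"older case.

By the uniform convergence and (F2), for each $\theta>0$ there is $s>0$, independent of $x$, such that $w>0$ in $B_s(x)\cap\{(y-x)\cdot\nu(x)>\theta|y-x|\}$ and $w\le0$ in the opposite cone. Hence, near $x_0$, $\Gamma(w)$ is a Lipschitz graph which is differentiable at every point, with normal $\nu$. This proves the claim.
\end{proof}

\subsection{The singular set}

\begin{proof}[Proof of Theorem \ref{T:reg}]
Let $w=\sigma u$, and let $\Lambda$ be as in Theorem \ref{T:lin}(i), which already gives (iii). The other statements are local. So we work in a small ball in which $w$ is a Lipschitz minimizer of $J_q$, with $q\in C^\omega$ and $q=|\Lambda|Q$ on $\Gamma$.

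Let $\Sigma$ be the set of points of $\Gamma$ at which no blow-up is a two-plane solution. By Proposition \ref{P:eps}, $\Sigma$ is relatively closed, $\Gamma\setminus\Sigma$ has the stated regularity, and $(\p_\nu w^+)^2-(\p_\nu w^-)^2=|\Lambda|Q$ on it. Since $\Lambda$ has sign $\sigma$, this proves (i).

For (ii) we follow the dimension reduction of \cite{W}. Let $x_0\in\Sigma$ and $w_{x_0,r_j}\to w_0$ with $r_j\to0$. By (F4), $w_0$ is a nonnegative minimizer of $J_1$, so (F6) applies to its singular set $\Sigma_0$. We claim that
\begin{equation}\label{usc}
x_j\in\Sigma\ \text{ and }\ (x_j-x_0)/r_j\to y\quad\Longrightarrow\quad y\in\Sigma_0.
\end{equation}
Indeed, $y\in\Gamma(w_0)$ by (F2). If $y\notin\Sigma_0$, then some rescaling $(w_0)_{y,s}$ is within $\e/2$ of a two-plane solution. Since $w_{x_j,sr_j}\to(w_0)_{y,s}$, Proposition \ref{P:eps} gives $x_j\notin\Sigma$ for large $j$, a contradiction.

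If $n\le6$, then $\Sigma_0$ is empty, and \eqref{usc} with $x_j=x_0$ shows that $\Sigma$ is empty.

Let $n\ge7$, and suppose that $\HH^s(\Sigma)>0$ for some $s>n-7$. By the density theorem for the Hausdorff content, there are $x_0\in\Sigma$ and $r_j\to0$ with $\HH^s_\infty(\Sigma\cap B_{r_j}(x_0))\ge cr_j^s$. By \eqref{usc} and compactness, $\HH^s_\infty(\Sigma_0\cap\overline{B_1})\ge c$. This contradicts (F6).

It remains to exclude accumulation points when $n=7$. We first check that blow-ups are homogeneous. Normalize $x_0=0$ and $q(0)=1$, and consider the Weiss energy
$$\mathcal W(r):=r^{-n}J_1[w;B_r]-r^{-n-1}\int_{\p B_r}w^2.$$
Comparing $w$ with the one-homogeneous extension of its trace on $\p B_r$, we get for a.e.\ $r$
$$J_1[w;B_r]\le\frac rn\int_{\p B_r}\Big(|\na w|^2-(\p_rw)^2+\frac{w^2}{r^2}+\I w\Big)+C\omega(r)r^n.$$
Consequently
$$\mathcal W'(r)\ge r^{-n}\int_{\p B_r}\Big(\p_rw-\frac wr\Big)^2-C\,\frac{\omega(r)}r.$$
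Since $\mathcal W$ is bounded and $\omega$ is Dini, $|x|^{-n}(\p_rw-w/|x|)^2$ is integrable near the origin. So every blow-up is one-homogeneous.

Now suppose that $n=7$ and that $x_j\in\Sigma\setminus\{x_0\}$ converge to $x_0$. Take $r_j:=|x_j-x_0|$. Along a subsequence, \eqref{usc} shows that $\Sigma_0$ contains a unit vector, hence a ray. This contradicts (F6).
\end{proof}

\end{document}
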